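# NONEQUILIBRIUM THERMODYNAMICS OF THE LIFETIME OF A SYSTEM. EXACT LIMITS OF INCREASING THE LIFETIME AT GIVEN ENTROPY PRODUCTION

Claude

*Autonomous unpublished manuscript*

## Abstract

The increase of the average lifetime (first-passage time) under external influences is studied for an arbitrary Markov system with finitely many potential wells. The influence may add transitions, vary the rates in time and use feedback with memory. The largest increase compatible with a given entropy production and a given number of wells is found exactly. There is a threshold at $4k_B$ per natural lifetime. As the number $n$ of wells grows, the largest increase stays bounded below the threshold, is asymptotic to $4n^2/9$ at it, and is a tower of $n+O(1)$ exponentials above it. For a fixed system, the least cost of a long lifetime is an iterated logarithm. Its order and coefficient are found, also for influences of limited speed.

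## 1. Introduction

Ryazanov [1] asked when an external influence can increase the average lifetime of a system. The lifetime $\Gamma$ is the time of first passage to a state in which the system ceases to exist. In [1] the influence enters through a factor $e^{-\gamma\Gamma}$ in the distribution, and $\gamma$ is expressed through a change of entropy $\Delta$. One potential well with an exponential lifetime allowed only a decrease. For two wells, conditions for an increase were derived in several approximations. For a Poisson ensemble with $a$ wells on average, an increase was predicted for $\Delta<0$ and for $\Delta/a>2$. The approach was continued in [2], [3].

These conditions concern special lifetime distributions, and they do not tell which process realizes the increase. Moreover, the condition $\Delta/a>2$ is only formal. For constant $a$, relation (30) of [1] reads $\Delta/a=x/(1+x)$, where $x=\gamma\Gamma_{01}$ and $\Gamma_{01}$ is the average lifetime of one well. The condition therefore means $-2<x<-1$, where the integral defining the partition function diverges. Here the question of [1] is posed for the dynamics itself, and $\Delta$ is replaced by the entropy actually produced.

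The closest results are those of Horowitz, Zhou and England [4], [5]. They found the least dissipation needed to hold a prescribed distribution by added transitions, and showed that fast transitions attain it. They also found that holding one state with probability $1-\epsilon$ costs of order $\ln(1/\epsilon)$. Their model of control and their attainment argument are used below. A holding cost based on relative entropy is treated in [6], and the cost of storing many independently noisy bits in [7]. Thermodynamic bounds on accelerating transitions are given in [8], [9], and bounds on the sensitivity of first-passage times to the rates in [10].

The Donsker–Varadhan formula for the principal eigenvalue [11] can be combined with the familiar comparison of their functional with one quarter of the entropy production (cf. [12]). This gives the case $\mu=4$ of inequality (10) below. The same factor 4 is visible in the diffusive confinement example of [4]. That case is not claimed as new. It is not attainable with a fixed number of wells, and it gives no bound at or above $4k_B$ per natural lifetime. The new results are the optimal bound for every dissipation and every number of wells (Theorems 1 and 2), its three regimes (Theorem 3), and the cost for a given system (Theorem 4).

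The following definitions are used, with $k_B=1$. The system jumps between wells $i=1,\dots,n$ with rates $w_{ij}$ from $i$ to $j$. The graph of jumps is connected, and $w_{ij}>0$ exactly when $w_{ji}>0$. Detailed balance is not assumed. In well $i$ the life of the system ends at rate $\kappa_i\ge0$, and not all $\kappa_i$ vanish. Let $D\le n-1$ be the number of edges in the longest self-avoiding path of the graph.

Put $L_{ij}=w_{ij}$ for $i\ne j$ and $L_{ii}=-\kappa_i-\sum_jw_{ij}$. By the Perron–Frobenius theorem there are $\lambda>0$ and a positive vector $u$ with $Lu=-\lambda u$, that is,

$$\lambda=\kappa_i+\sum_jw_{ij}\Big(1-\frac{u_j}{u_i}\Big),\qquad i=1,\dots,n. \tag{1}$$

Started from its quasi-stationary distribution, the unperturbed system has an exponential lifetime with average $\Gamma_0=1/\lambda$. We call $\Gamma_0$ the natural lifetime.

A channel with forward flux $F$ and reverse flux $R$ produces entropy at the rate $\phi(F,R)=(F-R)\ln(F/R)$ [13]. We set $\phi(0,0)=0$, and $\phi=\infty$ if exactly one flux vanishes. The function $\phi$ is nonnegative, convex and homogeneous of degree one, hence subadditive. For a vector $p\ge0$ write

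$$\sigma(p)=\sum_{i<j}\phi(p_iw_{ij},p_jw_{ji}),\qquad \kappa(p)=\sum_ip_i\kappa_i. \tag{2}$$

An *external influence* has a finite memory $y$, and the pair $(i,y)$ is a Markov jump process with an arbitrary initial distribution. The influence may add any channels changing $i$, $y$ or both, including channels that end the life. It may also make the system's own rates $w_{ij},\kappa_i$ depend on $y$ and $t$, on the same graph. All rates are piecewise continuous and bounded on finite time intervals.

The entropy produced during the life is

$$\Sigma=\int_0^\infty\sum_{\text{channels}}\phi\big(F(t),R(t)\big)\,dt. \tag{3}$$

The sum runs over all channels, own and added, between living states $(i,y)$. The final jump is not counted.

A static deepening of the wells prolongs life without sustained dissipation. The gain must therefore be measured against the rates currently in force. Let $\lambda(y,t)$ be the eigenvalue (1) of the own rates frozen at $(y,t)$, and put

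$$g=\Big\langle\int_0^\Gamma\lambda(y_t,t)\,dt\Big\rangle,\qquad s=\frac{\Sigma}{g}. \tag{4}$$

If the own rates are unchanged, $g=\bar\Gamma/\Gamma_0$ is the factor by which the average lifetime $\bar\Gamma$ is increased. Then $s$ is the entropy produced per natural lifetime.

## 2. The limit of increase of the average lifetime

For $\mu\ge0$ define

$$\Phi(\mu)=\min_{0<v\le1}\big[c(v)+v\sqrt\mu\,\big]^2,\qquad c(v)=\sqrt{\phi(1,v^2)}. \tag{5}$$

The choice $v=1$ gives $\Phi(\mu)\le\mu$. By the Cauchy–Schwarz inequality,

$$\big[c(v)+v\sqrt\mu\,\big]^2=\inf_{0<\theta<1}\Big[\frac{c(v)^2}{1-\theta}+\frac{v^2\mu}{\theta}\Big]. \tag{6}$$

Thus $\Phi$ is an infimum of nondecreasing affine functions. It is concave and nondecreasing, and so are its iterates $\Phi^k$.

The minimum in (5) can be found explicitly. With $l=\ln(1/v)$ and $\psi=c^2/2=(1-v^2)l$, differentiation in $v$ gives

$$2\psi\psi''-\psi'^2=4\,(2l\sinh l\cosh l-l^2-\sinh^2l).$$

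This is positive, because $l\sinh l\cosh l$ exceeds both $l^2$ and $\sinh^2l$. Hence $c$ is strictly convex. Its derivative increases from $-\infty$ at $v=0$ to $-2$ at $v=1$.

For $\mu\le4$ the minimum is therefore at $v=1$. For $\mu>4$ it is at the unique root $v(\mu)\in(0,1)$ of $-c'(v)=\sqrt\mu$, which depends continuously on $\mu$. Substituting $v=e^{-f/2}$, we obtain

$$\Phi(\mu)=\mu\quad(\mu\le4),\qquad \Phi\big(M(f)\big)=M(-f)\quad(f>0),\qquad M(f)=2+\frac{e^f-1}{f}+\frac{f}{e^f-1}. \tag{7}$$

Both $M(f)$ and $M(-f)$ increase from 4 to $\infty$ on $f>0$. So $\Phi$ is an increasing bijection of $(4,\infty)$, and $\Phi(\mu)<\mu$ there.

Consider first one channel. For $F,R\ge0$, $\mu\ge0$ and $0<\theta<1$,

$$(1-\theta)\Big[\Phi(\mu)F-\frac{\mu R}{\theta}\Big]\le\phi(F,R). \tag{8}$$

Indeed, if $R\ge F$ the left side is not positive, and if $R=0<F$ the right side is infinite. If $0<R<F$, take $v^2=R/F$ in (5) and (6) and multiply by $(1-\theta)F$, using $Fc(v)^2=\phi(F,R)$.

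We pass to the whole system by summing (1) with weights, as in [11]. The essential step is to let the weights depend on the ordering of the eigenvector $u$.

Let $k_i$ be the greatest length of a path that starts at $i$ and along which $u$ strictly decreases. Such a path is self-avoiding, so $k_i\le D$. Put $\mu_i=\Phi^{k_i}(\mu)$. Then $\Phi^D(\mu)\le\mu_i\le\mu$. If $i,j$ are neighbours and $u_j<u_i$, then $k_i\ge k_j+1$, and so $\mu_i\le\Phi(\mu_j)$.

Multiply (1) by $\mu_ip_i$, sum over $i$, and group the terms by edges. An edge with $u_i=u_j$ contributes nothing. An edge with $\theta=u_j/u_i<1$ contributes

$$(1-\theta)\Big[\mu_i\,p_iw_{ij}-\frac{\mu_j\,p_jw_{ji}}{\theta}\Big]\le\phi(p_iw_{ij},p_jw_{ji}),$$

by $\mu_i\le\Phi(\mu_j)$ and (8). The terms with $\kappa_i$ add up to at most $\mu\kappa(p)$. Consequently, for all $p\ge0$ and $\mu\ge0$,

$$\sigma(p)+\mu\,\kappa(p)\ \ge\ \lambda\,\Phi^D(\mu)\sum_ip_i. \tag{9}$$

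Now let $P_t(i,y)$ be the probability of being alive in the state $(i,y)$ under an arbitrary influence. Apply (9) to $P_t(\cdot,y)$ with the rates frozen at $(y,t)$, sum over $y$ and integrate over $t$. The first term gives at most $\Sigma$, since the added channels contribute nonnegative amounts to (3). The second gives $\mu$ times the probability that the life ends through an own channel, which is at most $\mu$. The right side gives $\Phi^D(\mu)g$. This proves the main inequality.

**Theorem 1.** *For every system, every external influence and every $\mu\ge0$,*

$$\Sigma+\mu\ \ge\ \Phi^D(\mu)\,g. \tag{10}$$

*If $\Sigma$ is finite, this is equivalent to*

$$g\le G_D(s),\qquad G_D(s)=\inf_{\mu:\ \Phi^D(\mu)>s}\ \frac{\mu}{\Phi^D(\mu)-s}. \tag{11}$$

The function $G_D(s)$ is finite and nondecreasing in both $s$ and $D$. For one well $G_0=1$, so no increase is possible, in agreement with [1].

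Suppose that no frozen set of own rates has a natural lifetime above $\Gamma_0$. Then $g\ge\bar\Gamma/\Gamma_0$, and (11) gives $\bar\Gamma\le\Gamma_0\,G_D(\Gamma_0\Sigma/\bar\Gamma)$. This covers stabilization by periodic driving and by feedback.

The quantity $\Sigma$ includes the dissipation of the system's own decay, so it is useful to bound the supplied work as well. Let all rates be time-independent, let the own rates be unchanged, and let no channels ending the life be added. Let $\pi$ be the normalized Boltzmann distribution on the living states $x=(i,y)$. Assume that each channel $x\to x'$ obeys local detailed balance,

$$\ln(w^+/w^-)=\ln(\pi_{x'}/\pi_x)+A,$$

where $A$ is the work supplied per forward jump in units of $k_BT$.

Denote by $\nu$ the initial distribution, by $m_x$ the average time spent in $x$, and by $W$ the average work during the life. The net number of jumps from $x$ to other living states has average $\nu_x-m_x\kappa_x$. Hence

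$$\sum_{\text{channels}}\phi(m_xw^+,m_{x'}w^-)=W+\sum_x(\nu_x-m_x\kappa_x)\ln\frac{m_x}{\pi_x}.$$

We have $\sum_xm_x=\bar\Gamma$ and $\sum_xm_x\kappa_x=1$. By Jensen's inequality the last sum is at most $H+\ln\bar\Gamma+\ln\kappa(\pi)$, where $H=\sum_x\nu_x\ln(\nu_x/\pi_x)$. Applying (9) to each $m(\cdot,y)$ gives

$$W\ \ge\ \Phi^D(\mu)\,g-\mu-\ln g-\ln\big(\kappa(\pi)\Gamma_0\big)-H. \tag{12}$$

Thus the work obeys (10) up to $\ln g$ and terms independent of $g$.

## 3. Chain of potential wells for which the limit is reached

We first adapt the fast control of [4] to a decaying system. Let $p$ and the initial distribution $\nu$ be positive probability vectors. Let $p_t$ pass linearly from $\nu$ to $p$ during a time $\delta$ and then stay at $p$. Define

$$\dot S_t=-\kappa(p_t)S_t,\quad S_0=1,\qquad b=\dot p_t-\kappa(p_t)\,p_t-p_tL,\qquad J_{ij}=\frac{b_j-b_i}{n}. \tag{13}$$

The components of $b$ sum to zero, so $\sum_iJ_{ij}=b_j$.

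Between each pair of wells add a channel whose rate from $i$ to $j$ is $[K+\max(J_{ij},0)]/(p_t)_i$, with $K>0$. At the distribution $S_tp_t$ its net flux is $S_tJ_{ij}$. Hence $S_tp_t$ solves the master equation. Each added channel produces entropy at the rate

$$S_t|J_{ij}|\ln(1+|J_{ij}|/K)\le S_tJ_{ij}^2/K.$$

Letting $K\to\infty$ and then $\delta\to0$, we obtain

$$\bar\Gamma\to\frac1{\kappa(p)},\qquad \frac{\Sigma}{\bar\Gamma}\to\sigma(p). \tag{14}$$

It remains to find a system and a vector $p$ for which (9) becomes an equality. Fix $D\ge1$ and $\mu>4$. Put

$$z_k=\sqrt{\Phi^k(\mu)},\qquad v_k=v(z_{k-1}^2),\qquad h_k=(v_{k+1}\cdots v_D)^2,\qquad h_D=1,$$

so that $z_k=c(v_k)+v_kz_{k-1}$. Define $\rho_0=z_0\sqrt{h_0}$ and $\rho_k=c(v_k)\sqrt{h_k}$ for $1\le k\le D$. Then

$$z_k\sqrt{h_k}=\rho_k+z_{k-1}\sqrt{h_{k-1}},$$

and hence $\sum_{k=0}^D\rho_k=z_D$. The numbers $C_k=z_D/\rho_k$ therefore satisfy $\sum_{k=0}^D1/C_k=1$.

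Take a chain of wells $0,\dots,D$ with weights $\pi_D=1$ and $\pi_k=\varepsilon$ for $k<D$, and with rates

$$w_{k,k-1}=\frac{C_k}{\pi_k},\qquad w_{k-1,k}=\frac{C_k}{\pi_{k-1}},\qquad \kappa_0=\frac{C_0}{\pi_0},\qquad \kappa_k=0\quad(k\ge1). \tag{15}$$

This is one deep well separated from the exit by $D$ shallow ones. Detailed balance holds, so

$$\lambda=\min_{\xi\ne0}\frac{\mathcal E(\xi)}{\sum_k\pi_k\xi_k^2},\qquad \mathcal E(\xi)=C_0\xi_0^2+\sum_{k=1}^DC_k(\xi_k-\xi_{k-1})^2.$$

The Cauchy–Schwarz inequality gives $\xi_k^2\le\mathcal E(\xi)$ for every $k$. The trial vector $\xi_k=\sum_{j\le k}1/C_j$ has $\mathcal E=\xi_D=1$. Therefore $(1+D\varepsilon)^{-1}\le\lambda\le1$.

Choose $p_k=\pi_kh_k/Z$, where the normalization $Z$ tends to 1 as $\varepsilon\to0$. The edge $(k,k-1)$ produces entropy at the rate $C_kh_kc(v_k)^2/Z=z_D\rho_k/Z$. Also $\kappa(p)=C_0h_0/Z$. By (14), as $\varepsilon\to0$ the pair $(g,s)$ can be made to approach

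$$g(\mu)=\frac{z_0}{z_D\,v_1\cdots v_D},\qquad s(\mu)=z_D\,(z_D-z_0\,v_1\cdots v_D). \tag{16}$$

These values satisfy $s(\mu)+\mu/g(\mu)=\Phi^D(\mu)$, so $g(\mu)\ge G_D(s(\mu))$. The inequalities (10) persist in the limit and give the opposite inequality.

The function $s(\mu)$ is continuous. It tends to 0 as $\mu\downarrow4$, because all $v_k\to1$. It tends to infinity as $\mu\to\infty$, because $s(\mu)\ge z_Dc(v_D)$ and $v_D\to0$. Thus it takes every positive value, and we have proved the following.

**Theorem 2.** *For every $D\ge1$ and $s>0$, the point $(s,G_D(s))$ is a limit of pairs $(s,g)$ realized by chains of $D+1$ wells obeying detailed balance. The influences use no memory and leave the own rates unchanged. The initial distribution may be any positive one, including the quasi-stationary distribution. Hence $G_{n-1}(s)$ is the exact limit of the increase of lifetime for systems with $n$ wells. It is given parametrically by (16).*

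Since $g(\mu)>1$, any positive entropy production permits some increase in a suitable system with two or more wells. For two wells, (16) becomes

$$s=f+1-e^{-f},\qquad G_1(s)=\frac{f+e^f-1}{f+1-e^{-f}},\qquad f>0. \tag{17}$$

In particular, $G_1(s)\sim e^{s-1}/s$ for large $s$.

## 4. Large number of potential wells and the threshold of entropy production

The behaviour of $G_D$ follows from that of the iterates of $\Phi$. Write $B=(e^f-1)/f$. Then $M(f)-4=4\sinh^2(\tfrac12\ln B)$ and $\ln B=f/2+f^2/24+O(f^4)$. As $f\downarrow0$,

$$\big(M(\pm f)-4\big)^{-1/2}=\frac2f\mp\frac16+O(f).$$

For fixed $\mu>4$ the iterates $\Phi^k(\mu)$ decrease to 4, since there is no larger fixed point. By the last formula, the increments of $(\Phi^k(\mu)-4)^{-1/2}$ tend to $1/3$. Therefore

$$\Phi^D(\mu)-4\sim\frac9{D^2},\qquad D\to\infty. \tag{18}$$

Put $\eta_D=\Phi^D(8)-4$. For all $\mu\ge4$ we have $\Phi^D(\mu)\le4+\eta_D\mu/4$. This follows from monotonicity for $\mu\le8$ and from concavity for $\mu\ge8$. For $\mu\le4$ we have $\Phi^D(\mu)=\mu$. Thus, if $s\le4$, then $(\Phi^D(\mu)-s)/\mu\le(4-s+\eta_D)/4$ for all $\mu>0$, and

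$$G_D(s)\ge\frac4{4-s+\eta_D},\qquad s\le4. \tag{19}$$

For $s<4$, the choice $\mu=4$ in (11) gives the matching bound $G_D(s)\le4/(4-s)$.

For $s=4$, (18) and (19) give $\liminf G_D(4)/D^2\ge4/9$. Any fixed $\mu>4$ in (11) gives $\limsup G_D(4)/D^2\le\mu/9$, and we may let $\mu\downarrow4$.

For $s>4$ let $E$ be the inverse of $\Phi$. Since $M(-f)=f+2+o(1)$ and $M(f)\sim e^f/f$ at large $f$,

$$E(x)\sim e^{x-2}/x,\qquad x\to\infty. \tag{20}$$

The choice $\mu=E^D(s+1)$ in (11) gives an upper bound on $G_D(s)$. On the other hand, every admissible $\mu$ exceeds $E^D(s)$. By concavity $\mu/\Phi^D(\mu)$ is nondecreasing, so it is at least $E^D(s)/s$ for such $\mu$. Hence

$$\frac{E^D(s)}{s}\le G_D(s)\le E^D(s+1),\qquad s>4. \tag{21}$$

Every orbit of $E$ above 4 tends to infinity. By (20), for large $x$ we have $E(x)\le e^x$ and $E(x)/4\ge e^{x/4}$. So both sides of (21) are towers of exponentials of height $D+O(1)$.

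If instead $D$ is fixed and $s\to\infty$, take $D$ successive logarithms in (21) and use $\ln E(x)\sim x$. Both sides are then asymptotic to $s$.

Denote by $\ln^{(k)}$ the $k$-fold logarithm, and by $\ln^*x$ the number of logarithms needed to bring $x$ to 1 or below. The results of this section are as follows.

**Theorem 3.** *At fixed $s$, as $D\to\infty$,*

$$G_D(s)\to\frac1{1-s/4}\quad(s<4),\qquad G_D(4)\sim\frac{4D^2}{9},\qquad \ln^*G_D(s)=D+O(1)\quad(s>4). \tag{22}$$

*At fixed $D\ge1$, as $s\to\infty$, $\ \ln^{(D)}G_D(s)\sim s$.*

For example, take $s=10$. By (17), two wells allow an increase by a factor of about 811. By (7), $E(10)\approx334.5$, and (21) shows that three wells allow a factor above $10^{140}$. Such gains need very fast added transitions, which leads to the last question.

## 5. A given system and influences of limited speed

Now fix the system, leave its own rates unchanged, and consider influences with finite $\bar\Gamma$. Clearly $\bar\Gamma\le1/\min_i\kappa_i$. By (14), this value can be approached, also when it is infinite. The rate $\lambda$ is the average of $\kappa_i$ over the positive quasi-stationary distribution. So an increase above $\Gamma_0$ is possible exactly when the $\kappa_i$ are not all equal. It is unlimited exactly when some $\kappa_i$ vanishes, and we assume this from now on.

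Let $V_0=\{i:\kappa_i>0\}$, and let $V_k$ be the set of wells at graph distance $k$ from $V_0$. Let $d\ge1$ be the largest such distance. Put

$$\omega_k=\min_{i\in V_k}\sum_{j\in V_{k-1}}w_{ij}>0,\qquad \Lambda=2+\sum_{i,j}w_{ij}+\sum_i\kappa_i.$$

Require $\bar\Gamma\ge\tau$, where $\tau\to\infty$. Let the added channels that leave a well have total rate at most $\tau^\alpha$ from any state. Here $\alpha>0$, and $1/\alpha$ is not an integer. Denote by $\sigma_*(\tau)$ the infimum of $\Sigma/\bar\Gamma$ over such influences and over initial distributions. Set

$$r=\lceil1/\alpha\rceil,\qquad N=d-r+1,\qquad \ell_0=\tau^{1-(r-1)\alpha},\qquad \ell_{j+1}=\ln\ell_j.$$

Constants in $O(\cdot)$ depend only on the system and on $\alpha$.

We begin with the lower bound. Let $\bar\Gamma p_i$ be the average time spent in well $i$. Subadditivity of $\phi$ gives $\Sigma/\bar\Gamma\ge\sigma(p)$. Also $\kappa(p)\le1/\bar\Gamma\le1/\tau$, so $p(V_0)=O(1/\tau)$.

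Each entry into $V_k$ is followed by an exit from it. Comparing the average numbers of the two gives $\omega_{k+1}p(V_{k+1})\le(\Lambda+\tau^\alpha)p(V_k)$. Hence

$$p(V_k)=O(\tau^{k\alpha-1}). \tag{23}$$

If $r>d$, all these quantities tend to zero, which is impossible. So the lifetime $\tau$ cannot be reached in that case.

Let $r\le d$, and write $Q_j=p(V_{r-1+j})$ for $0\le j\le N$. By (23), the layers $V_0,\dots,V_{r-1}$ have total weight $O(1/\ell_0)$. We may assume $\sigma(p)\le2\omega_d\ell_N$, since otherwise the bound sought already holds. Then all $p_i$ are positive.

Merge the edges between two adjacent layers by subadditivity, and use

$$\phi(F,R)\ge F\ln(F/R)-F\ge F\ln(1/R)-1.$$

This gives

$$\sigma(p)+1\ \ge\ \omega_{r-1+j}\,Q_j\ln\frac1{\Lambda Q_{j-1}},\qquad 1\le j\le N. \tag{24}$$

Suppose $Q_{j-1}=O(\ell_N/\ell_{j-1})$, which is true for $j=1$. Then the logarithm in (24) is at least $\ell_j-\ell_{N+1}-O(1)$, and this is asymptotic to $\ell_j$. Hence $Q_j=O(\ell_N/\ell_j)$.

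By induction, $Q_N=1-O(\ell_N/\ell_{N-1})$. Since $\ell_N^2/\ell_{N-1}\to0$, inequality (24) with $j=N$ gives

$$\sigma(p)\ge\omega_d\ell_N-O(\ell_{N+1}). \tag{25}$$

For the upper bound, choose a well $i_*\in V_d$ at which the minimum $\omega_d$ is attained. Give every other well of $V_k$ the probability $q_k$, where

$$q_k=\frac{(\tau^\alpha/\Lambda)^k}{\tau\sum_i\kappa_i}\quad(k\le r-1),\qquad q_{r-1+j}=\frac1{\ell_j}\quad(1\le j\le N),$$

and give $i_*$ the remaining probability. For large $\tau$ the $q_k$ increase with $k$, $p_{i_*}\to1$, and $\kappa(p)=1/\tau$.

Edges join only equal or adjacent layers. An edge not touching $i_*$ contributes $O(q_k)$ to $\sigma(p)$ if it lies in $V_k$. It contributes $O(q_k\ln(1/q_{k-1}))$ if it joins $V_k$ to $V_{k-1}$. Both amounts are $O(1)$. Edges from $i_*$ within $V_d$ contribute $O(\ell_{N+1})$. Edges from $i_*$ to $V_{d-1}$ contribute at most $\omega_d\ell_N+O(1)$ in total. Thus $\sigma(p)\le\omega_d\ell_N+O(\ell_{N+1})$.

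Start the system in $p$, and let $b=-\kappa(p)p-pL$ as in (13). For $j\in V_k$, $j\ne i_*$, put $T_j=q_{k+1}$ if $k\le d-2$, and $T_j=1$ otherwise. Then $|b_j|\le(\Lambda-1)T_j$. Join $i_*$ to each such $j$ by a channel with the constant rates

$$\frac{T_j+\max(b_j,0)}{p_{i_*}}\ \text{ from } i_* \text{ to } j,\qquad \frac{T_j+\max(-b_j,0)}{p_j}\ \text{ from } j \text{ to } i_*.$$

Then $pe^{-t/\tau}$ solves the master equation, so $\bar\Gamma=\tau$. Each added channel contributes at most $b_j^2/T_j=O(1)$ to $\Sigma/\bar\Gamma$.

The added rate out of $j\in V_k$ is at most $\Lambda T_j/q_k$. For $k\le r-2$ this equals $\tau^\alpha$. For $k\ge r-1$ it is $O(\ell_0)=o(\tau^\alpha)$, because $r\alpha>1$. The added rate out of $i_*$ is $O(1)$. So the speed limit is respected.

When $r=1$, the derivation of (25) does not use the speed limit. We have therefore proved the following.

**Theorem 4.** *If $\alpha<1/d$, a large lifetime $\tau$ cannot be reached. If $\alpha>1/d$ and $1/\alpha$ is not an integer, then*

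$$\sigma_*(\tau)=\omega_d\,\ell_N+O(\ell_{N+1}). \tag{26}$$

*Without a speed limit, $\sigma_*(\tau)=\omega_d\ln^{(d)}\tau+O(\ln^{(d+1)}\tau)$.*

For $d=1$ this is the logarithmic cost known from [4]. For $d\ge2$, making failure rare is far cheaper than making every departure from the best well rare. Each further layer of wells either adds one logarithm or permits a slower influence.

Thus the observation of [1], that several wells make an increase of the lifetime possible, takes an exact form. The controlling quantities are the entropy produced per natural lifetime and the length of paths through the wells. Below $4k_B$, no number of wells gives a gain above $(1-s/4)^{-1}$. Above $4k_B$, each further well in a suitable chain eventually adds one exponential to the attainable gain.

The results apply to finite Markov systems with two-way transitions between living states. The limit (11) holds for influences of any speed, and Theorem 2 approaches it with fast ones. The exact analogue of $G_D(s)$ at a fixed finite speed is not determined here.
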